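\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\renewcommand{\thetable}{\Roman{table}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\SU}{\mathsf{SU}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\Spin}{\mathsf{Spin}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Cohomogeneity One Manifolds in Low Dimensions]{A Short Proof of the Classification of Cohomogeneity One Manifolds in Low Dimensions}
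\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hoelscher classified the cohomogeneity one actions on compact simply connected manifolds of dimension 5, 6 and 7. We give a short proof of his theorem which treats the three dimensions together. A splitting lemma leaves six types of principal orbit, up to torus factors and coverings. The diagrams with two singular orbits of codimension two are then put in normal form according to whether these orbits are orientable, and the others are read off from a short list of subgroups.
\end{abstract}

\maketitle

\section*{Introduction}

Actions with a one dimensional orbit space, or actions of cohomogeneity one, supply many of the known examples in the study of sectional curvature \cite{GZ,GWZ}. After the work of Neumann \cite{Ne} and Parker \cite{Pa} in dimensions 3 and 4, Hoelscher \cite{Ho} classified such actions on compact simply connected manifolds of dimension 5, 6 and 7. Later classifications rest on his list \cite{De,GLR}, and his case by case method has been carried over to topological manifolds and Alexandrov spaces \cite{GGZ1,GGZ2}. We know of no other proof of his theorem. The purpose of this paper is to give a much shorter one.

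We first fix the terminology. An action of a compact connected group $G$ is encoded by a \emph{group diagram} $G\supset K^-,K^+\supset H$, formed by two singular isotropy groups and a principal one. Two actions are \emph{equivalent} if, after division by their kernels, they correspond under a diffeomorphism and a group isomorphism. A \emph{product action} is the product of a cohomogeneity one action and a transitive action on a manifold of positive dimension. An action is \emph{nonreducible} if no proper normal subgroup has the same orbits. It is \emph{nonprimitive} if, in one of its diagrams, $K^-$ and $K^+$ lie in a common proper connected subgroup. Normal extensions are recalled in Section~\ref{s:ext}, and Brieskorn varieties in Section~\ref{s:brieskorn}.

\begin{main}[Hoelscher]\label{A}
Let a compact connected Lie group act nonreducibly and with cohomogeneity one on a compact simply connected manifold of dimension $5$, $6$ or $7$. Up to equivalence, the action is
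\begin{enumerate}
\item[i.] an isometric action on a symmetric space, or
\item[ii.] a product action, or
\item[iii.] the action of $\SO(2)\SO(k)$ on a Brieskorn variety $B^{2k-1}_d$, or
\item[iv.] a primitive action from Table~\ref{t:P} or a nonprimitive action from Table~\ref{t:N}.
\end{enumerate}
Without the assumption of nonreducibility, the action is a normal extension of one of these.
\end{main}

\begin{rem*}
The families and their names are those of \cite{Ho}. We write $L_0$ for the identity component of $L$. Since $K^\pm=K^\pm_0H$, the tables list only $K^\pm_0$ and $H$. We put $H_\pm=H\cap K^\pm_0$, and $\delta$ is the index of $H\cap K^-_0\cap K^+_0$ in $K^-_0\cap K^+_0$. The group $H$ is finite unless a larger $H_0$ is displayed, and $\Z_n$ is a cyclic subgroup of $K^-_0$. In the unit quaternions $S^3$ we have $S^1=\{e^{i\theta}\}$ and $Q=\langle i,j\rangle$, and $\Delta$ denotes the diagonal embedding. In $\SU(3)$, the stabilizers of $e_1$ and $\C e_1$ are written $\SU(2)$ and $\U(2)$. For coprime integer parameters we use the circles
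\[
S^1_{p,q}=\{(e^{ip\theta},e^{iq\theta})\},\qquad
\hat S^1_{p,q}=\{(e^{jp\theta},e^{jq\theta})\},\qquad
C_{a,b}=\{(\beta(a\theta),e^{ib\theta})\},
\]
and likewise $S^1_{a,b,c}$. Here $\beta(\theta)=\diag(e^{-i\theta},e^{i\theta},1)$ if $H_0=\SU(2)\subset\SU(3)$, and $\beta(\theta)=(e^{i\lambda\theta},e^{i\mu\theta})$ with $p\mu-q\lambda=1$ if $H_0=S^1_{p,q}\subset S^3\times S^3$.
\end{rem*}

\begin{table}[ht]
\footnotesize\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|c|c|l|}
\hline
 & $G$ & $K^-_0,\ K^+_0$ & $H$ & Conditions\\ \hline\hline
$P^5$ & $S^3\times S^1$ & $S^1_{1,0},\ \{(e^{jp\theta},e^{i\theta})\}$ & $\langle(j,i)\rangle$ & $p\equiv1\bmod4$\\ \hline
$P^7_A$ & $S^3\times S^3$ & $S^1_{p_-,q_-},\ \hat S^1_{p_+,q_+}$ & $\langle(i,i)\rangle$ & $p_-\equiv q_-\equiv1\bmod4$\\ \hline
$P^7_B$ & $S^3\times S^3$ & $S^1_{p_-,q_-},\ \hat S^1_{p_+,q_+}$ & $\langle(i,i),(1,-1)\rangle$ & $p_-\equiv q_-\equiv1\bmod4$, $p_+$ even\\ \hline
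$P^7_C$ & $S^3\times S^3$ & $S^1_{p_-,q_-},\ \hat S^1_{p_+,q_+}$ & $\Delta Q$ & $p_\pm\equiv q_\pm\equiv1\bmod4$\\ \hline
$P^7_D$ & $S^3\times S^3$ & $S^1_{p,q},\ \Delta S^3$ & $\Z_n$ & $n=1$, or $n=2$ and $pq$ even\\ \hline
\end{tabular}
\medskip
\caption{The primitive families.}\label{t:P}
\end{table}

\begin{table}[ht]
\footnotesize\renewcommand{\arraystretch}{1.35}\setlength{\tabcolsep}{4pt}
\begin{tabular}{|c|c|c|c|p{5.2cm}|}
\hline
 & $G$ & $K^-_0,\ K^+_0$ & $H$ & Conditions\\ \hline\hline
$N^5$ & $S^3\times S^1$ & $S^1_{p_-,q_-},\ S^1_{p_+,q_+}$ & $H_-H_+$ & $K^-\ne K^+$, $(q_-,q_+)\neq(0,0)$,\newline $\gcd(q_-,q_+,\delta)=1$\\ \hline
$N^6_A$ & $S^3\times T^2$ & $S^1_{a_-,b_-,c_-},\ S^1_{a_+,b_+,c_+}$ & $H_-H_+$ & $K^-\ne K^+$, $\gcd(b_\pm,c_\pm)=1$,\newline $a_\pm=rb_\pm+sc_\pm$ ($r,s\in\Z$), $\delta=1$\\ \hline
$N^6_B$ & $S^3\times S^3$ & $T^2,\ T^2$ & $S^1_{p,q}\cdot\Z_n$ & \\ \hline
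$N^6_C$ & $S^3\times S^3$ & $T^2,\ S^3\times1$ & $S^1\times\Z_n$ & \\ \hline
$N^6_D$ & $S^3\times S^3$ & $T^2,\ S^3\times S^1$ & $S^1_{p,1}$ & \\ \hline
$N^6_E$ & $S^3\times S^3$ & $S^3\times S^1,\ S^3\times S^1$ & $S^1_{p,1}$ & \\ \hline
$N^6_F$ & $\SU(3)$ & $\U(2),\ \U(2)$ & $\SU(2)\cdot\Z_n$ & \\ \hline
$N^7_A$ & $S^3\times S^3$ & $S^1_{p_-,q_-},\ S^1_{p_+,q_+}$ & $H_-H_+$ & \\ \hline
$N^7_B$ & $S^3\times S^3$ & $S^1_{p,q},\ \hat S^1_{1,0}$ & $H_-H_+$ & $H_\pm=\Z_{n_\pm}$, $n_+\le2$, $4\mid n_-$,\newline $p\equiv\pm n_-/4\bmod n_-$\\ \hline
$N^7_C$ & $S^3\times S^3$ & $S^1_{p,q},\ S^3\times1$ & $\Z_n$ & $\gcd(q,n)=1$\\ \hline
$N^7_D$ & $S^3\times S^3\times S^1$ & $H_0C_{a,1},\ H_0C_{a,1}$ & $H_0\Z_n$ & $H_0=S^1_{p,q}$, $\Z_n\subset C_{a,1}$\\ \hline
$N^7_E$ & $S^3\times S^3\times S^1$ & $H_0C_{a_-,b_-},\ H_0C_{a_+,b_+}$ & $H_-H_+$ & $H_0=S^1_{p,q}$, $K^-\ne K^+$,\newline $\gcd(b_-,b_+,\delta)=1$\\ \hline
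$N^7_F$ & $S^3\times S^3\times S^1$ & $H_0S^1_{a,0,1},\ S^3\times S^1\times1$ & $H_0\Z_n$ & $H_0=S^1_{p,1}$, $\Z_n\subset S^1_{a,0,1}$\\ \hline
$N^7_G$ & $\SU(3)$ & $\U(2),\ \U(2)$ & $T^2$ & \\ \hline
$N^7_H$ & $\SU(3)\times S^1$ & $H_0C_{a_-,b_-},\ H_0C_{a_+,b_+}$ & $H_-H_+$ & $H_0=\SU(2)$, $K^-\ne K^+$,\newline $\gcd(b_-,b_+,\delta)=1$\\ \hline
$N^7_I$ & $\Sp(2)$ & $\Sp(1)\Sp(1),\ \Sp(1)\Sp(1)$ & $\Sp(1)\SO(2)$ & \\ \hline
\end{tabular}
\medskip
\caption{The nonprimitive families.}\label{t:N}
\end{table}

The proof in \cite{Ho} takes the dimensions one at a time and works through 27 entries for $(G,H_0)$, several with nested subcases. Three observations remove most of this work. First, a simple factor of $G$ which meets $H_0$ in a maximal subgroup almost always forces a product action or a linear action on a sphere. This leaves six cases for all dimensions together. Second, when both singular orbits have codimension two, they correspond to two circles in $N(H_0)/H_0$. Either the circles can be made to commute, or one is reversed by an element of the other, and this one relation gives a normal form. Third, in the universal cover of $G$, simple connectivity of the manifold is a single identity between groups. All the conditions on $\delta$ follow from it by one lattice computation.

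Several ingredients have earlier sources. Lemma~\ref{pi1} repackages \cite[Lemmas 1.6 and 1.7]{GWZ} and Hoelscher's van Kampen argument. Lemma~\ref{split} extends his treatment of a maximal subgroup in the presence of a torus factor. Sorting by orientability of the singular orbits is familiar from \cite{Uc,GH,DK}. Conjugation by $N(H)_0$, and the perpendicular axes in $S^3\times S^3$, appear in individual cases in \cite{GWZ,Ho}. The model actions in Section~\ref{s:id} are all known, see \cite{Ho,GVWZ}. We assume no result of \cite{Ho}. Apart from elementary Lie theory, we use only the standard theory of group diagrams and the maximal subgroups of five small simple groups.

Section~\ref{s:pre} contains the general facts and the reduction to six cases. The diagrams are determined in Sections~\ref{s:two} and~\ref{s:high}. In Section~\ref{s:id} we recognize those which belong to symmetric spaces and Brieskorn varieties.

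\section{Cohomogeneity one manifolds}\label{s:pre}

From here on, $G$ is a compact connected Lie group acting smoothly with cohomogeneity one on a closed simply connected manifold $M$. Subgroups are understood to be closed.

\subsection{Basic structure}
We recall the following from \cite{Mo}, \cite[IV.8]{Br}, \cite[\S1]{GZ} and \cite[\S1]{GWZ}. The orbit space is an interval. Fix an invariant metric and a minimal geodesic $c$ between the two nonprincipal orbits. The isotropy groups along $c$ are $K^-$ and $K^+$ at the ends and $H$ in between. The group $K^\pm$ acts linearly on the normal disk $D_\pm$, and transitively on its boundary $S^{l_\pm}=K^\pm/H$. Moreover
\begin{equation}\label{glue}
M=G\times_{K^-}D_-\ \cup_{G/H}\ G\times_{K^+}D_+ ,
\end{equation}
and the diagram determines the action. Without changing the equivalence class, we may switch $K^-$ and $K^+$, apply an automorphism of $G$ to the whole diagram, or conjugate just one of $K^\pm$ by an element of $N(H)_0$.

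If $l_\pm=0$, then $G/K^\pm$ is a one-sided closed hypersurface, which cannot exist in $M$. So $l_\pm\geq1$ and $K^\pm=K^\pm_0H$.

Central elements of $G$ lying in $H$ act trivially. The equivalence class therefore depends only on the preimage of the diagram in the universal cover $\wt G$. We pass to a finite cover and assume
\[
G=G_s\times T^m,\qquad T^m=\R^m/\Z^m,\qquad \wt G=G_s\times\R^m,
\]
where $G_s$ is a product of simply connected simple groups.

\subsection{The fundamental group}
Let $\wt H$ and $\wt K^\pm$ be the preimages in $\wt G$, let $\wt H_0$ and $\wt K^\pm_0$ be their identity components, and put $\wt H_\pm=\wt H\cap\wt K^\pm_0$.

\begin{lem}\label{pi1}
We have $\wt H=\wt H_-\wt H_+$, and hence $H=H_-H_+$. Furthermore:
\begin{enumerate}
\item[a.] If $l_+\ge2$, then $H_+=H_0$, the group $K^-$ is connected, and $G/K^-$ is simply connected.
\item[b.] If $H_0\subset G_s$, then $m$ is at most the number of signs for which $l_\pm=1$.
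\end{enumerate}
\end{lem}

\begin{proof}
The map $\pi_1(G/H)\to\pi_1(G/K^\pm)$ is the natural map $\wt H/\wt H_0\to\wt K^\pm/\wt K^\pm_0$. It is onto, with kernel $\wt H_\pm/\wt H_0$. By van Kampen's theorem and \eqref{glue}, $\pi_1(M)=\wt H/\wt H_-\wt H_+$. This proves the first claim.

The group $\wt H_\pm/\wt H_0$ is the deck group of the connected covering $\wt K^\pm_0/\wt H_0\to S^{l_\pm}$. So it is cyclic, and it is trivial if $l_\pm\ge2$. If $l_+\geq2$ we get $\wt H\subset\wt K^-_0$, so $\wt K^-$ is connected, and (a) follows. For (b), the projection $\wt H\to\R^m$ kills $\wt H_0$, and its image contains $\Z^m$. This image is generated by one element for each sign with $l_\pm=1$.
\end{proof}

\subsection{Extensions and reductions}\label{s:ext}
Suppose that $G_1$ acts with cohomogeneity one, and that a connected subgroup $L\subset G_1$ normalizes the three isotropy groups $K_1^\pm$, $H_1$ along $c$. The action of $G_1\times L/(L\cap H_1)$ given by $(g,[l])\cdot g_1c(t)=gg_1l^{-1}c(t)$ is called a \emph{normal extension}.

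Every action is a normal extension of a nonreducible one. Indeed, let $G_1\subset G$ be a connected normal subgroup of least dimension having the same orbits as $G$, and write $G=G_1\times G_2$ after a finite covering. Then $G_1$ acts nonreducibly, and $H_0$ projects onto $G_2$ because $G_1H=G$. The projection $L$ of $H_0$ to $G_1$ normalizes $G_1\cap K^\pm$ and $G_1\cap H$. For $(l,b)\in H_0$ we have $b\cdot g_1c(t)=g_1l^{-1}c(t)$, so $G_2$ and $L$ induce the same transformations of $M$.

Thus the last sentence of Theorem~\ref{A} follows from the rest, and \emph{we assume from now on that the action is nonreducible}. Then $H_0$ projects onto no simple factor, and $H_0\subset G_s$. Otherwise the complement of that factor, or the kernel of a character which is nontrivial on $H_0$, would have the same orbits as $G$.

\subsection{Special types of actions}\label{s:special}
Let $V,V'$ be orthogonal representations, with unit spheres $S(V),S(V')$ and unit vectors $v,v'$. Suppose that $G$ is transitive on $S(V)\times S(V')$, respectively on $S(V)$. The evident great circle arcs give the diagrams
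\begin{equation}\label{linear}
S(V\oplus V'):\ \ G\supset G_v,\,G_{v'}\supset G_v\cap G_{v'},\qquad\quad
S(V\oplus\R):\ \ G\supset G,\,G\supset G_v .
\end{equation}
Any action with $K^-=K^+=G$ is of the second kind, with $V$ a slice representation.

\begin{lem}\label{product}
Suppose that $G=A\times B$, and that $K^-_0$, $K^+_0$ and $H_0$ are each the product of one fixed proper subgroup $J\subset A$ with a subgroup of $B$. Then the action is a product action.
\end{lem}

\begin{proof}
Since $H=H_-H_+$, the groups $H$ and $K^\pm$ lie between $J\times1$ and $J\times B$. So they are also products with $J$, and the factor $A/J$ splits off from \eqref{glue}.
\end{proof}

Call a simple factor $A$ of $G=A\times B$ \emph{split} if $H_0=H_A\times H_B$, where $H_A$ is maximal among the proper connected subgroups of $A$.

\begin{lem}[Splitting]\label{split}
Let $A$ be a split factor. Suppose the action is neither a product action nor a linear action on a sphere. Then, after switching signs if necessary,
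\[
K^+_0=A\times H_B\qquad\text{and}\qquad K^-=H_A\times K_B,
\]
where $K_B$ is a proper connected subgroup of $B$ and $B/K_B$ is simply connected.
\end{lem}

\begin{proof}
By maximality $H_A$ is nontrivial and $N_A(H_A)_0=H_A$. So $H_A$ fixes no nonzero vector in an invariant complement $\mathfrak m$ of $\mathfrak h_A$ in $\mathfrak a$, while it acts trivially on $\mathfrak b$. Hence every $H_A$-invariant subspace of $\mathfrak m\oplus\mathfrak b$ is the sum of its intersections with $\mathfrak m$ and $\mathfrak b$. It follows that $K^\pm_0$ is the product of a subgroup of $A$ and a subgroup of $B$. The sphere $K^\pm_0/H_0$ is not a product of two closed manifolds of positive dimension. Therefore each $K^\pm_0$ is either $A\times H_B$ or of the form $H_A\times K_B$.

Suppose both are of the same kind. Then Lemma~\ref{product} applies with $J=H_A$ or $J=H_B$, unless $B=1$ and $K^\pm=G$. These possibilities are excluded, so we may assume that $K^+_0=A\times H_B$ and $K^-_0=H_A\times K_B$. Since $N_A(H_A)_0=H_A$, we have $l_+=\dim A/H_A\geq2$. By Lemma~\ref{pi1}, $K^-$ is connected and $B/K_B$ is simply connected.

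It remains to exclude $K_B=B$. In that case $H=H_A\times H'$ and $K^+=A\times H'$ for some $H'\subset B$. Let $V$ be the slice representation of $K^+$ restricted to $A$, and let $V'$ be that of $K^-$ restricted to $B$. By \eqref{linear}, our diagram is that of $S(V\oplus V')$.
\end{proof}

\subsection{Limits on the groups}\label{s:limits}
Let $J$ be a maximal connected subgroup of codimension at most $5$ in a simply connected compact simple group $A$. Since $A$ acts isometrically and with finite kernel on $A/J$, we have $\dim A\le15$. So $A$ is $S^3$, $\SU(3)$, $\Sp(2)$, $\mathsf G_2$ or $\Spin(6)$. The maximal subgroups of these groups are classical \cite{BS,Dy}. Up to conjugation, the pairs $(A,J)$ are
\begin{equation}\label{maximal}
\begin{gathered}
(S^3,S^1),\quad(\SU(3),\U(2)),\quad(\Sp(2),\Sp(1)\Sp(1)),\\
(\SU(3),\SO(3)),\quad(\Spin(6),\Spin(5)),
\end{gathered}
\end{equation}
with codimensions $2,4,4,5,5$.

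\begin{prop}\label{six}
Suppose that $5\le\dim M\le7$, and that the action is neither a product action nor a linear action on a sphere. Up to automorphism, one of the following six cases occurs.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccccc}
\text{Case}&1&2&3&4&5&6\\ \hline
G_s&S^3&\SU(3)&S^3\times S^3&S^3\times S^3&\SU(3)&\Sp(2)\\
H_0&1&\SU(2)&S^1_{p,q}&1&T^2&\Sp(1)\SO(2)\\
m&1,2&0,1&0,1&0&0&0
\end{array}
\]
In Case 3, either $p,q>0$, or else $(p,q)=(1,0)$ and, after switching signs, $K^+_0=S^3\times1$ and $l_-=1$.
\end{prop}

\begin{proof}
If $A$ is split, then $B$ in Lemma~\ref{split} is not a torus, so $A$ is not the only simple factor. There is also at most one split factor. For if $A$ and $A'$ are split and $G=A\times A'\times B'$, then the lemma, applied to each of them, gives
\[
K^+_0=A\times H_{A'}\times H_{B'},\qquad K^-_0=H_A\times A'\times H_{B'}.
\]
This is a product action if $B'\ne1$, and it contradicts $K_B\ne B$ if $B'=1$.

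Let $G_1,\dots,G_r$ be the simple factors, and let $H_\nu\subsetneq G_\nu$ be the projections of $H_0$. Lemma~\ref{pi1} gives $m\le2$, so $r\ge1$. We have
\[
6\ \ge\ \dim G/H\ \ge\ m+\sum\dim G_\nu/H_\nu ,
\]
and the second inequality is an equality only if $H_0=\prod H_\nu$. By \eqref{maximal}, a term of the sum is at least $2$, and at least $4$ if $G_\nu\neq S^3$. Suppose that $r\ge2$ and $G_s\ne S^3\times S^3$. Then all these inequalities are equalities, so every simple factor is split, which is impossible. If $G_s=S^3\times S^3$, then $H_0$ is a torus, and $H_0\neq T^2$ for the same reason. This gives Cases 3 and 4.

If $r=1$, then $H_0$ is not maximal in $G_s$. So it is a proper subgroup of one of the groups $J$ in \eqref{maximal}, of codimension at most $6-\dim G_s/J$ in $J$. The only such subgroups are $1\subset S^1$, then $\SU(2),T^2\subset\U(2)$, and $\Sp(1)\SO(2)\subset\Sp(1)\Sp(1)$. The values of $m$ follow from $m\leq 2$ and $4\le\dim G/H\le6$.

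In Case 3 we may assume $p\geq q\ge0$. If $q=0$, the first factor is split and Lemma~\ref{split} applies. If also $l_-\geq2$, then $m=0$ and $K_B$ is a proper subgroup of $S^3$ of dimension at least $2$, which is impossible.
\end{proof}

In Sections~\ref{s:two} and~\ref{s:high} we keep the hypotheses of this proposition. Put
\[
W=N(H_0)_0/H_0 .
\]
If $l_\pm=1$, then $H_0$ acts trivially on an invariant line complementary to $\mathfrak h$ in $\mathfrak k^\pm$. So $K^\pm_0$ normalizes $H_0$, and $C^\pm=K^\pm_0/H_0$ is a circle in $W$.

The group $W$ equals $G$ in Cases 1 and 4. It is a torus in Case 2, and in Case 3 with $q\neq0$. It is trivial in Cases 5 and 6, so there $l_\pm\ge2$. In Cases 1--3, the group $\{\beta(\theta)\}\times T^m$ maps isomorphically onto a maximal torus of $W$. Here $\beta$ is as in the introduction, and $\beta(\theta)=e^{i\theta}$ in Case 1. We call this torus \emph{standard}. In Case 4 the standard torus is $T^2$.

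\section{Classification when both codimensions are two}\label{s:two}

Suppose $l_-=l_+=1$. We are in one of Cases 1--4, with $q\ne0$ in Case 3. By Lemma~\ref{pi1}, $\Gamma=H/H_0$ is a finite subgroup of $W$, generated by its intersections with $C^-$ and $C^+$. It normalizes both circles, and we ask whether it centralizes them. Geometrically, $\Gamma$ centralizes $C^\pm$ exactly when the orbit $G/K^\pm$ is orientable. Row numbers refer to Table~\ref{t:models} in Section~\ref{s:id}.

\subsection{Both circles are centralized}
We may assume that $C^-$ and $C^+$ lie in the standard torus. This is clear if $W$ is abelian. Otherwise $H_0=1$, and both circles lie in the identity component of the centralizer of $H$. Conjugating $K^+$ by an element of this compact connected group moves them into a common torus, which we then conjugate into the standard one.

Let $\Lambda$ be the kernel of the exponential map of the torus $C^-C^+$. Let $v_\pm\in\Lambda$ generate the corresponding lattice of $C^\pm$. The projection to $T^m$ induces a linear map $\chi$ to $\R^m$ with $\chi(\Lambda)\subset\Z^m$. Put
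\[
\Lambda'=\{x_-+x_+\in\Lambda\ :\ x_\pm\in\R v_\pm,\ \exp x_\pm\in\Gamma\}.
\]

\begin{lem}\label{lattice}
We have $\chi(\Lambda')=\Z^m$. If $C^-\ne C^+$, then $\Lambda'=\Z v_-+\Z v_++\delta\Lambda$, and $\Lambda'$ has index $\delta$ in $\Lambda$.
\end{lem}

\begin{proof}
By Lemma~\ref{pi1}, any $\zeta\in\Z^m\subset\wt H$ is a product $h_-h_+$ with $h_\pm\in\wt H_\pm$. Modulo $H_0$, the element $h_\pm$ is the exponential of some $x_\pm\in\R v_\pm$. Projection to $W$ shows that $x_-+x_+\in\Lambda'$, and projection to $\R^m$ shows that $\chi(x_-+x_+)=\zeta$.

If $C^-\ne C^+$, then $x_-+x_+\mapsto\exp x_-$ maps $\Lambda$ onto the finite cyclic group $C^-\cap C^+$, with kernel $\Z v_-+\Z v_+$. The preimage of $\Gamma\cap C^-\cap C^+$ is $\Lambda'$. This subgroup of $C^-\cap C^+$ has index $\delta$, so it consists of the $\delta$-th powers.
\end{proof}

\emph{Suppose $m=0$.} In Cases 2 and 3 the group $W$ is itself a circle, and we get $N^6_F$ and $N^6_B$. Case 4 gives $N^7_A$.

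\emph{Suppose $m=1$.} Then $K^\pm_0=H_0C_{a_\pm,b_\pm}$, where $b_\pm=\chi(v_\pm)$ are not both zero. If $C^-=C^+$, then $\Lambda=\Z v_-$, so the lemma gives $K^\pm_0=H_0C_{a,1}$. Also $H=H_0\Z_n$ with $\Z_n\subset C_{a,1}$. This is row 1 in Cases 1 and 2, and $N^7_D$ in Case 3. If $C^-\ne C^+$, the lemma gives $\gcd(b_-,b_+,\delta)=1$. Cases 1, 2 and 3 then yield $N^5$, $N^7_H$ and $N^7_E$.

\emph{Suppose $m=2$.} We are in Case 1. The lattice $\Lambda$ has rank at most two, and $\chi$ maps $\Lambda'$ onto $\Z^2$. Hence $C^-\ne C^+$, the map $\chi:\Lambda\to\Z^2$ is bijective, and $\delta=1$. So $\Lambda\subset\Z^3$ is a graph $\{(rb+sc,b,c):b,c\in\Z\}$ with $r,s\in\Z$. The vectors $v_\pm=(a_\pm,b_\pm,c_\pm)$ are primitive in it, so $\gcd(b_\pm,c_\pm)=1$. This is $N^6_A$.

\subsection{One circle is reversed}\label{s:reversed}
Now $W$ is nonabelian, so $H_0=1$ and $\wt G$ is $S^3\times\R^m$ or $S^3\times S^3$. Write $\wt K^\pm_0=\exp\R v_\pm$, and let $h_\pm$ generate the cyclic group $\wt H_\pm$. The elements $h_-,h_+$ generate $\wt H$, and $h_\pm$ fixes $v_\pm$. So, after switching signs,
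\[
\Ad(h_-)v_+=-v_+ .
\]
In particular $v_+$ has no component in $\R^m$. A unit quaternion reverses a nonzero imaginary quaternion $y$ under conjugation only if it is itself imaginary and perpendicular to $y$. Recall also that $h_-\in\exp\R v_-$. So in each $S^3$ factor in which $v_+$ is nonzero, a conjugation brings the components into the form
\begin{equation}\label{normal}
h_-=i,\qquad 0\neq v_-\in\R i,\qquad 0\neq v_+\in\R j .
\end{equation}
The component of $h_+$ in such a factor is $\pm1$ if $h_+$ fixes $v_-$, and $\pm j$ if $h_+$ reverses $v_-$.

\emph{Suppose $v_+$ is nonzero in two $S^3$ factors.} Then $K^-_0=S^1_{p_-,q_-}$, $K^+_0=\hat S^1_{p_+,q_+}$ and $h_-=(i,i)$. The elements of order four in $K^-_0$ are $(i^{p_-},i^{q_-})^{\pm1}$. After changing the sign of $(p_-,q_-)$ if necessary, $p_-\equiv q_-\equiv1\bmod4$. If $h_+=\pm(1,1)$, we have $P^7_A$. If $h_+=\pm(1,-1)$, we may swap the factors so that $h_+=(1,-1)$. Then $p_+$ is even, and we have $P^7_B$. Otherwise $h_+=(\pm j,\pm j)$, and conjugation by $i$ in suitable factors gives $h_+=(j,j)$. As before we may take $p_+\equiv q_+\equiv1\bmod4$, and we have $P^7_C$.

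\emph{Suppose $v_+$ lies in the first $S^3$ factor.} By Lemma~\ref{product}, $v_-$ has a nonzero component in the complementary factor. The element $h_+$ cannot reverse this component. So it fixes $v_-$, and $h_+=\pm1\in S^3$.

If $G=S^3\times S^3$, conjugate in the second factor so that $K^-_0=S^1_{p,q}$. Let $n_-=|H_-|$. The projection of $H_-$ to the first factor is $\langle i\rangle$, so $e^{2\pi ip/n_-}=\pm i$. This means that $4\mid n_-$ and $p\equiv\pm n_-/4\bmod n_-$, and we have $N^7_B$.

If $\wt G=S^3\times\R^m$, then the image of $\wt H$ in $\R^m$ is cyclic, so $m=1$. Rescale $\R$ so that $h_-=(i,1)$. Then
\[
\wt K^-_0=\{(e^{i\pi pt/2},t):t\in\R\}\ \text{ with }p\equiv1\bmod 4,\qquad \wt K^+_0=\{(e^{j\theta},0)\}.
\]
If $h_+$ is trivial, divide by the central element $(1,4)\in\wt H$, interchange $i$ and $j$ in $S^3$, and switch signs. The result is $P^5$. If $h_+=(-1,0)$, then $\wt H$ is the kernel-containing group $\{(\pm i^t,t):t\in\Z\}$. Mapping $S^3$ onto $\SO(3)$ and $t$ to $e^{i\pi t}$, we obtain the Brieskorn diagram \eqref{brieskorn} with $k=3$ and $d=p$.

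\section{Classification when one codimension is greater than two}\label{s:high}

We first list the isotropy groups that can occur at such an orbit.

\begin{lem}\label{large}
Suppose that $K$ is one of $K^\pm$ and that $\dim K/H\geq2$. Then $K_0$ is as follows.
\begin{itemize}
\item In Cases 1 and 2, it is $G_s$.
\item In Case 3 with $p,q>0$, it is $S^3\times S^1$ with $q=1$, or $S^1\times S^3$ with $p=1$, or a $T^2$-conjugate of $\Delta S^3$ with $p=q=1$.
\item In Case 4, it is $S^3\times1$, $1\times S^3$, or a conjugate of $\Delta S^3$.
\item In Case 5, it is the stabilizer of one of the three coordinate lines in $\C^3$.
\item In Case 6, it is $\Sp(1)\Sp(1)$.
\end{itemize}
\end{lem}

\begin{proof}
The space $K_0/H_0$ is a simply connected sphere. So $K_0$ is nonabelian. It lies in $G_s$, since otherwise a character of $G$ would fiber this sphere over a circle. In Cases 3--6 we have $K_0\ne G_s$, because $G_s/H_0$ is $S^3\times S^3$ or has dimension greater than two and nonzero $\pi_2$.

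Up to automorphism, the proper nonabelian connected subgroups of $S^3\times S^3$ are $S^3\times1$, $S^3\times S^1$ and $\Delta S^3$. In Case 4, $K_0$ must itself be a sphere. In Case 3 we use that $\pi_1\big((S^3\times S^1)/S^1_{p,q}\big)=\Z_q$, and that $\{(g,aga^{-1})\}$ contains $S^1_{p,q}$ only if $p=q=1$ and $a\in S^1$.

In the other cases, compare $\dim K_0\ge\dim H_0+2$ with \eqref{maximal}. This gives $K_0=G_s$ in Cases 1 and 2. In Cases 5 and 6 it shows that $K_0$ is the stabilizer of a fixed point of $H_0$ in $\C\PP^2$ or in $S^4=\Sp(2)/\Sp(1)\Sp(1)$. These fixed points are the coordinate lines and the two poles.
\end{proof}

\subsection{The other codimension is two}
Suppose $l_-=1$ and $l_+\ge2$. By Lemma~\ref{pi1}, $K^-$ is connected, $H\cap K^+_0=H_0$ and $m\le1$. Conjugate the diagram so that $C^-$ lies in the standard torus. Then
\[
K^-=H_0C,\qquad H=H_0\Z_n,\qquad \Z_n\subset C,
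\]
for a circle $C$ as follows. In Case 4, $C=S^1_{p,q}$. In Cases 1--3 with $m=0$, $C=\{\beta(\theta)\}$. If $m=1$, then $K^-\to S^1$ is onto on fundamental groups because $G/K^-$ is simply connected, so $C=C_{a,1}$. It remains to insert $K^+_0$, which must be normalized by $\Z_n$. Note that the normalizer of $\Delta S^3$ in $S^3\times S^3$ is $\{(\pm g,g)\}$.

\emph{Cases 1 and 2.} Here $K^+_0=G_s$. If $m=1$, we have row 2. If $m=0$, we are in Case 2 with $K^+_0=G$, so $H=H_0$ and we have row 3.

\emph{Case 3 with $q=0$.} Here $K^+_0=S^3\times1$ and we take $\beta(\theta)=(1,e^{i\theta})$. This gives $N^6_C$ if $m=0$, and row 4 if $m=1$.

\emph{Case 3 with $p,q>0$.} After swapping the factors and conjugating the diagram by an element of $T^2$, we have $q=1$, and $K^+_0$ is $S^3\times S^1$ or $\Delta S^3$. We may take $C=S^1_{1,0}$ if $m=0$, and $C=S^1_{a,0,1}$ if $m=1$.

Let $K^+_0=S^3\times S^1$. If $m=0$, then $H\subset K^+_0$, so $H=H_0$ and we have $N^6_D$. If $m=1$, we have $N^7_F$.

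Let $K^+_0=\Delta S^3$, so that $H_0=\Delta S^1$. If $m=0$, then $n\le2$, giving rows 6 and 7. If $m=1$, then $e^{2\pi ia/n}=\pm1$, so $d=2a/n$ is an integer. For $d=0$ we have row 5. For $d\ne0$, map $S^3\times S^3$ onto $\SO(4)$ by letting it act on $\HH$ as $x\mapsto g_1xg_2^{-1}$. Then $\Delta S^3$ becomes the stabilizer of $1$. The element $(e^{i\phi}e^{ia\theta},e^{i\phi},e^{i\theta})$ of $K^-$ rotates $\C$ by $a\theta$ and $\C j$ by $2\phi+a\theta$, and it lies in $H$ exactly when $n\theta/2\in\pi\Z$. With $n\theta/2$ as the new coordinate on the factor $\R$ of $\wt G$, this is the Brieskorn diagram \eqref{brieskorn} with $k=4$.

\emph{Case 4.} If $K^+_0$ is a factor, say $S^3\times1$, then the condition $\Z_n\cap K^+_0=1$ says that $\gcd(q,n)=1$. This is $N^7_C$. Otherwise $K^+_0$ is conjugate to $\Delta S^3$, and $H$ embeds in $N(K^+_0)/K^+_0=\Z_2$. Then $H$ is central, so we may conjugate $K^+$ alone to get $K^+_0=\Delta S^3$. If $n=2$, then $((-1)^p,(-1)^q)\notin\Delta S^3$, so $pq$ is even. This is $P^7_D$.

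\subsection{Both codimensions are greater than two}
By Lemma~\ref{pi1}, $m=0$ and the groups $H$ and $K^\pm$ are connected. So we need only choose two groups from Lemma~\ref{large}. Conjugation by $N(H)_0$, on each side separately, turns every diagonal subgroup into $\Delta S^3$.

Case 1 does not occur, since there $m\geq1$. In Case 2 we have $K^\pm=G$, which is a linear action on a sphere. In Case 3 we have $p,q>0$. Up to switching signs and factors, the two groups are both $S^3\times S^1$, giving $N^6_E$, or they are as in rows 8--10. Case 4 gives row 11 if the groups are equal, and row 12 if not. In Case 5 the Weyl group permutes the three coordinate lines arbitrarily, so we get $N^7_G$ if the groups are equal, and row 13 if not. Case 6 gives $N^7_I$.

\section{Identifying the remaining actions}\label{s:id}

To finish the proof of Theorem~\ref{A}, we exhibit actions with the diagrams that were referred to this section. In each model we give a curve orthogonal to the orbits. Its interior points have constant isotropy group and orbits of codimension one, and its endpoints are singular. Such a curve is a reparametrized minimal geodesic between the singular orbits, so its isotropy groups form the diagram.

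\subsection{Isometric actions on symmetric spaces}
We use the following representations. The group $\SU(k)\times S^1$ acts on $\C^k_a=\C^k$ by $x\mapsto z^aXx$, and $S^1$ acts on $\C_n=\C$ by $z^n$. We identify $S^3$ with $\SU(2)$ so that $e^{i\theta}=\diag(e^{-i\theta},e^{i\theta})$. Then for $k=2,3$ the stabilizer of $e_1\in\C^k_a$ is $\SU(k-1)C_{a,1}$.

The group $S^3\times S^3$ acts on $\HH_1$, $\HH_2$ and $\HH_{12}$, three copies of $\HH$, by $g_1x$, $g_2x$ and $g_1xg_2^{-1}$. The stabilizers of $1$ are $1\times S^3$, $S^3\times1$ and $\Delta S^3$, and any two of these meet trivially. It acts on $\R^3_\nu=\operatorname{Im}\HH$ by conjugation with $g_\nu$, and there we take $i$ as base vector.

\begin{table}[ht]
\footnotesize\renewcommand{\arraystretch}{1.35}\setlength{\tabcolsep}{4pt}
\begin{tabular}{|c|c|c|c|c|}
\hline
Row & $G$ & $K^-_0,\ K^+_0$ & $H$ & $M$\\ \hline\hline
1 & $\SU(k)\times S^1$ & $H_0C_{a,1},\ H_0C_{a,1}$ & $\SU(k-1)\Z_n$ & $S(\C^k_a)\times S(\C_n\oplus\R)$\\ \hline
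2 & $\SU(k)\times S^1$ & $H_0C_{a,1},\ \SU(k)$ & $\SU(k-1)\Z_n$ & $S(\C^k_a\oplus\C_n)$\\ \hline
3 & $\SU(3)$ & $\U(2),\ \SU(3)$ & $\SU(2)$ & $\PP(\C^3\oplus\C)$\\ \hline
4 & $S^3\times S^3\times S^1$ & $S^1\times S^1_{a,1},\ S^3\times1\times1$ & $S^1\times\Z_n$ & $S(\C^2_a)\times S(\R^3_1\oplus\C_n)$\\ \hline
5 & $S^3\times S^3\times S^1$ & $\Delta S^1\times S^1,\ \Delta S^3\times1$ & $\Delta S^1\times\Z_n$ & $S(\HH_{12})\times S(\R^3_1\oplus\C_n)$\\ \hline
6 & $S^3\times S^3$ & $T^2,\ \Delta S^3$ & $\Delta S^1$ & oriented $2$-planes in $\HH_{12}\oplus\R$\\ \hline
7 & $S^3\times S^3$ & $T^2,\ \Delta S^3$ & $\Delta S^1\cdot\langle(-1,1)\rangle$ & $\PP(\HH_{12}\otimes_\R\C)$\\ \hline
8 & $S^3\times S^3$ & $\Delta S^3,\ \Delta S^3$ & $\Delta S^1$ & $S(\HH_{12})\times S(\R^3_1\oplus\R)$\\ \hline
9 & $S^3\times S^3$ & $\Delta S^3,\ S^3\times S^1$ & $\Delta S^1$ & $S(\HH_{12}\oplus\R^3_2)$\\ \hline
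10 & $S^3\times S^3$ & $S^1\times S^3,\ S^3\times S^1$ & $\Delta S^1$ & $\PP(\C^2\oplus\C^2)$\\ \hline
11 & $S^3\times S^3$ & $G_v,\ G_v$ & $1$ & $S(V)\times S(V'\oplus\R)$\\ \hline
12 & $S^3\times S^3$ & $G_v,\ G_{v'}$ & $1$ & $S(V\oplus V')$\\ \hline
13 & $\SU(3)$ & $\mathsf S(\U(1)\U(2)),\ \mathsf S(\U(2)\U(1))$ & $T^2$ & $S(\mathfrak{su}(3))$\\ \hline
\end{tabular}
\medskip
\caption{Isometric actions on symmetric spaces. In rows 1, 2 and 4, $\Z_n$ lies in $C_{a,1}$ or $S^1_{a,1}$. In row 4 the last two factors act on $\C^2_a$. In rows 11 and 12, $V\neq V'$ are among $\HH_1,\HH_2,\HH_{12}$, and $v,v'$ are their vectors $1$. The symbol $\PP$ denotes complex projective space.}\label{t:models}
\end{table}

Rows 2, 9 and 12 are instances of \eqref{linear}. So are rows 1, 4, 5, 8 and 11, once we fix the base vector $u$ of the first sphere and apply \eqref{linear} to the action of $G_u$ on the second. In rows 3 and 10, take the curve $[\cos t\,v:\sin t\,v']$, $0\le t\le\pi/2$, where $v,v'$ are the first basis vectors of the two summands. In row 13, take the unit arc of a Weyl chamber.

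In row 6, take the planes $1\wedge(\cos t\cdot i+\sin t\cdot e)$, $0\le t\le\pi/2$, where $e$ spans $\R$. The isotropy group successively preserves the oriented plane $\C$, fixes $1$ and $i$, and fixes $1$. In row 7, take $[1\otimes\cos t+i\otimes\sqrt{-1}\sin t]$, with $t$ running from $\pi/4$ to $0$. The isotropy group successively preserves the oriented plane $\C$, fixes the pair $(1,i)$ up to a common sign, and fixes $1$ up to sign. These are the groups in the table.

\subsection{Brieskorn varieties}\label{s:brieskorn}
For $d\ge1$, let
\[
B^{2k-1}_d=\{(z_0,Z)\in\C\times\C^k:\ z_0^d+Z_1^2+\dots+Z_k^2=0,\ |z_0|^2+|Z|^2=1\},
\]
and let $\SO(k)\times S^1$ act by $(X,w)(z_0,Z)=(w^2z_0,w^dXZ)$. As in \cite[\S1]{GVWZ}, consider the curve $(t,\,i(xe_1+iye_2))$, where $t\geq0$, $x\ge y\ge0$, $x^2-y^2=t^d$ and $x^2+y^2=1-t^2$. It is orthogonal to the orbits. At $t=0$, the isotropy condition is $X(e_1+ie_2)=w^{-d}(e_1+ie_2)$. For $t>0$, it is that $w=\pm1$ and that $w^dX$ fixes $xe_1$ and $ye_2$. Writing $R(\theta)$ for the plane rotation by $\theta$, we obtain
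\begin{equation}\label{brieskorn}
\begin{gathered}
K^-=\{(\diag(R(d\theta),X'),e^{i\theta}):\theta\in\R,\ X'\in\SO(k-2)\},\\
H=\{\text{elements of $K^-$ with }\theta\in\pi\Z\},\qquad K^+_0=\SO(k)_{e_1}.
\end{gathered}
\end{equation}
Inverting the circle factor replaces $d$ by $-d$. So for every $d\ne0$, this is a diagram of $B^{2k-1}_{|d|}$.

\subsection{Primitivity}
Each diagram in Table~\ref{t:N} visibly lies in a proper connected subgroup. For a few parameters this happens in Table~\ref{t:P} as well. We check that any such action reached in our proof falls under (i).

In every action that we assigned to Table~\ref{t:P}, one singular isotropy group has nonabelian image in each $S^3$ factor. So a proper connected subgroup $L$ containing the groups of some diagram maps onto each $S^3$ factor. For $P^5$ it also maps onto $S^1$, which is impossible. For the other families $L$ is conjugate to $\Delta S^3$. Then \eqref{glue} gives $M=G\times_LM_L=S^3\times M_L$, where $M_L$ has the diagram $L\supset K^-,K^+\supset H$.

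For $P^7_D$ this diagram is $S^3\supset S^1,S^3\supset1$, which belongs to $\PP(\C^2\oplus\C)$. Otherwise \eqref{normal}, applied in $L$, gives $K^-_0=\{e^{i\theta}\}$, $K^+_0=\{e^{j\theta}\}$, and $H=\langle i\rangle$ or $H=Q$. These are the diagrams of the $\SO(3)$ actions on $\PP(\R^3\otimes\C)$ and on the unit sphere of traceless symmetric $3\times3$ matrices. In each case the action on $S^3\times M_L$ is isometric for the standard product metric. This completes the proof of Theorem~\ref{A}.\qed

\end{document}
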